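\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{Sharp bounds on the amortized complexity of approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

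\begin{document}
\maketitle

\begin{abstract}
A variant of the Morris counter tracks a count up to $m$, with relative error $\eps$ and failure probability $\delta$, in about $\log\log m+2\log(1/\eps)+\log\log(1/\delta)$ bits. Can $k$ counters save memory by sharing it? Aden-Ali, Han, Nelson and Yu showed that they save at most a constant factor, provided $\eps=O(1/\log\log(1/\delta))$. Their condition excludes constant relative error with small failure probability.

We remove the condition: the lower bound holds for all $\delta\le 1/2$ and all $\eps$ bounded away from $1$. We also find the leading constant. As $\eps\to0$ and $m\to\infty$, independent counters are optimal up to a factor $1+o(1)$, for every $k$ and every $\delta\le1/2$. In particular, the coefficient $2$ above is necessary. Finally, we show that sharing does help when $\eps$ approaches $1$, and that the largest possible saving is a factor $(1-\eps)^{-\Theta(1)}$.
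\end{abstract}

\section{Introduction}

Morris~\cite{Morris78} discovered that a randomized counter can use exponentially fewer bits than an exact one if it may answer approximately. Nelson and Yu~\cite{NelsonY22} showed that a variant of his algorithm counts to $m$, with relative error $\eps$ and failure probability $\delta$, using $\log\log m+2\log(1/\eps)+\log\log(1/\delta)+O(1)$ bits with high probability. They also gave a lower bound that matches up to a constant factor.

The saving matters when there are many counters, and then even a constant factor in the cost per counter is valuable. This raises two questions.

\medskip
{\it\noindent For which parameters can $k$ approximate counters be stored more cheaply together than separately? And exactly how many bits does each one need?}
\medskip

Aden-Ali, Han, Nelson and Yu~\cite{AHNY} studied the first question. For $k$ counters receiving $n$ increments in total, with $n/k$ and $1/\delta$ above a constant, they proved the lower bound
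\[
\Omega\big(k\min\{\log(n/k),\ \log\log(n/k)+\log(1/\eps)+\log\log(1/\delta)\}\big)
\quad\text{when}\quad \eps<\frac{c}{\log\log(1/\delta)}.
\]
Their proof applies the information cost of Braverman, Garg and Woodruff~\cite{BravermanGW20} to a stream built from $L=\Theta(\log\log(1/\delta))$ scales. An algorithm with little memory must neglect some scale, and they bound the error caused by that one scale. A scale carries only a $1/L$ fraction of the count, which is where the condition on $\eps$ comes from.

Later work treats related problems. Y.~Wang~\cite{WangY24} proved tight lower bounds for deterministic algorithms that maintain $k$ counts with additive error. His argument labels each state with the range of counts that can reach it, following~\cite{ABJ22}, and relies on correctness and a space bound for every execution. D.~Wang~\cite{WangD24} showed that sharing helps if error is measured in the Euclidean norm of the whole count vector.

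\medskip
\noindent\textbf{Our Contribution:} We remove the condition on $\eps$, determine the leading constant for small $\eps$, and show that amortization begins to help only as $\eps\to1$. The problem is as follows.

\begin{definition}
A \emph{$(k,\eps,\delta)$-approximate counter} for $n$ increments is a randomized algorithm with operations \texttt{increment}$(u)$ and \texttt{query}$(u)$, for $u\in[k]$. Its state is a nonempty bit string, and each operation sees only its argument, the state and fresh random coins. After any fixed sequence of at most $n$ increments, of which $N_u$ go to counter $u$, the answer $\hat N_u$ to \texttt{query}$(u)$ must satisfy
\[
\bP(|\hat N_u-N_u|>\eps N_u)\le\delta .
\]
Its \emph{space} is the maximum, over such sequences, of the expected length of the resulting state. We write $\Sp=\Sp(k,n,\eps,\delta)$ for the infimum of the space over all such algorithms.
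\end{definition}

Throughout, $0<\eps<1$, $0\le\delta\le1/2$ and $1\le k\le n$. (For $k\gg n$, the main cost is recording which counters are nonzero. We do not address that membership problem.) Put $m=n/k$ and
\[
\Phi=\min\big\{\log(4m),\ \log\log(4m)+2\log(1/\eps)+\log\log(1/\delta)\big\}.
\]

\begin{theorem}\label{thm:all}
There are universal constants $c_1,c_2,c_3>0$ such that, for all values of the parameters,
\[
c_1(1-\eps)^{c_2}\,k\Phi\ \le\ \Sp\ \le\ c_3\,k\Phi .
\]
In particular, $\Sp=\Theta(k\Phi)$ for all $\eps,\delta\le1/2$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
As $\eps\to0$ and $m\to\infty$, at arbitrary rates and uniformly in $k\ge1$ and $\delta\in[0,1/2]$,
\[
\Sp=(1-\delta\pm o(1))\,k\Phi .
\]
\end{theorem}

The factor $1-\delta$ appears because an algorithm may abandon nearly a $\delta$ fraction of its counters. To our knowledge, Theorem~\ref{thm:sharp} is new even for $k=1$.

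When $\eps$ is near $1$, the algorithm may underestimate by a large factor, and the direct sum property fails.

\begin{theorem}\label{thm:helps}
Let $J=\lceil2\log(4m)\rceil$. If $k\ge J^2$ and $1-\eps\le1/(3J^6)$, then
\[
\Sp(k,n,\eps,0)=O(k\log\log(4m)).
\]
In contrast, $\Sp(1,m,\eps,0)\ge\log((1-\eps)m)-O(1)$ for every integer $m\ge1$ and every $\eps$.
\end{theorem}

At $1-\eps=1/(3J^6)$, sharing therefore saves a factor $\Omega(J/\log J)=(1-\eps)^{-1/6+o(1)}$. So some power of $1-\eps$ must appear in Theorem~\ref{thm:all}. We do not determine the best exponent, and the constants in our proof are very large. We also leave open the leading constant for fixed $\eps$.

\subsection{Preliminaries and notation}

Logarithms and entropies are in base $2$, $\ln$ is the natural logarithm, and $x_+=\max\{x,0\}$. An answer $\hat N$ is \emph{correct} for $N$ if $|\hat N-N|\le\eps N$. We set
\[
\kappa=\frac{2\eps}{1-\eps},
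\]
so that $\hat N$ is correct exactly when $N\in[a,(1+\kappa)a]$ for $a=\hat N/(1+\eps)$.

A positive integer random variable with mean at most $S$ has entropy at most $\log(eS)$. Hence, on any input distribution, the state $M$ of an algorithm with space $S$ satisfies
\begin{equation}\label{eq:coding}
H(M)\le S+\log(eS)\le3S .
\end{equation}
Besides the chain rule and data processing, we use two standard facts; see~\cite{CoverT06}.

\begin{proposition}[Superadditivity]\label{prop:super}
If $V_1,\dots,V_k$ are independent given $\cC$, then
$I(M;V_1,\dots,V_k\mid\cC)\ge\sum_uI(M;V_u\mid\cC)$.
\end{proposition}

\begin{proposition}[Fano's inequality]\label{prop:fano}
Suppose each value $x$ of $M$ determines a set $\cI(x)$ with $\bP(V\in\cI(x))\le p\le 1$. Let $\pi=\bP(V\in\cI(M))$. Then $I(M;V)\ge\pi\log(1/p)-1$. If $\pi\ge1/2\ge p$, then also $I(M;V)\ge\frac12\log\frac1{4p(1-p)}$.
\end{proposition}

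This form follows by applying data processing to the event $V\in\cI(M)$, under the joint law and under the product of the marginals.

\subsection{Proof overview}

For this sketch, suppose the algorithm never errs, and let one counter receive $X_t$ increments in round $t$. Let $U_t$ be the largest count consistent with the state after round $t$, and put $Y_t=U_t-U_{t-1}$. If every input can follow every history, then $Y_t\ge X_t$. Correctness gives $\sum_tY_t\le(1+\kappa)\sum_tX_t$.

Now normalize $X$ and $Y$ to probability distributions on the set of rounds. The two inequalities say that the Kullback--Leibler divergence of $X$ from $Y$ is at most $\ln(1+\kappa)$. Arrange the rounds as the leaves of a $B$-ary tree of depth $L$. By the chain rule, all $L$ levels share this one budget. At a typical node, $Y$ therefore splits among the children in the same proportions as $X$, up to an error of about $\sqrt{\ln(1+\kappa)/L}$.

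We choose an input whose proportions fluctuate by more than this at every node. The sum of $Y$ over an interval is determined by the states at its two ends, so the states must record the fluctuations. This yields nearly $\log B$ bits per level and per counter when $\eps$ is small. These contributions add up by a chain rule over the past, like the one in~\cite{BravermanGW20}.

To allow failures, we replace the largest consistent count, which is one end of the interval label of~\cite{ABJ22,WangY24}, by an exponential moment of the posterior. We control that moment by conditioning on intermediate states, which makes different parts of the stream independent, as in~\cite{AHNY}.

\paragraph{The choice of the hard distribution.}
Adding $L$ nonnegative scales, as in~\cite{AHNY}, gives each a relative size of $1/L$. We instead multiply $L$ factors of mean one, forming a multiplicative cascade in the sense of Mandelbrot~\cite{KP76}. Each factor can then fluctuate by order $1/\sqrt L$ while the product keeps a bounded variance. This is the size that the divergence bound requires. The rounds are no longer independent, so we condition on the variables that affect both past and future, and count only information about variables whose effect has ended.

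\section{Lower Bounds}

We first show that the shared memory carries much information about each single counter. We then sum over counters, prove an offline bound for the remaining terms, and choose parameters.

\subsection{Information about a single counter}\label{sec:single}

Fix a $(k,\eps,\delta)$-approximate counter for $n$ increments, with finite space and $\delta>0$. The construction depends on integers $B\ge2^{32}$ and $L,q\ge1$, and a real $\nu>0$. Define
\begin{gather*}
T=B^L,\qquad \sigma=\sqrt{\nu/L},\qquad \Lambda=(1+\sigma)^L+1,\qquad R=\lceil\Lambda/\kappa\rceil,\\
\eta=\sigma^2/B^{10},\qquad \alpha=1+5\kappa(1+\kappa)\Lambda,\qquad K=1+B(e^\nu-1).
\end{gather*}
In Sections~\ref{sec:single} and~\ref{sec:sum} we assume
\begin{align}
B^{10}\ln(1+B^4\kappa)\le\nu&\le L/4,\tag{C1}\label{C1}\\
(e^\nu-1)\sqrt\delta&\le B^{-2},\tag{C2}\label{C2}\\
B^5\kappa^2RT\Lambda/\eta^2&\le\ln(1/\delta),\tag{C3}\label{C3}\\
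2\alpha^{q-1}RT\Lambda/\eta&\le m.\tag{C4}\label{C4}
\end{align}
Note that $\sigma\le1/2$ and $\Lambda\ge2$.

\paragraph{The stream.}
Take $R$ complete $B$-ary trees of depth $L$. Their leaves, from left to right, are the rounds $1,\dots,RT$. The rounds of one tree form an \emph{epoch}. The children of a node $v$ are $v1,\dots,vB$, and $|v|$ is the number of rounds below $v$. For a sequence indexed by rounds, a node or an interval used as a subscript denotes the sum over its rounds.

Independently for each counter, do the following. Draw a scale $G$ uniformly from $\{\alpha^i/\eta:0\le i<q\}$. For each internal node $v$, independently draw $Z_v$ uniformly from $[-1,1]$. Set $\rho_v=1$ at the roots, and
\[
\rho_{v1}=(1+\sigma Z_v)\rho_v,\qquad\rho_{vi}=\rho_v\quad(2\le i\le B).
\]
Let $X_t=\rho_t$ for each round $t$. The counter receives $\lceil GRT\rceil$ increments in an initial round $0$, and $\lceil GX_t\rceil$ increments in round $t\ge1$. Within a round, the counters are served in a fixed order. Let $M_t$ be the state after round $t$, and let $\bG$ be the vector of all $k$ scales.

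Write $X'_t=\lceil GX_t\rceil/G$, so $X_t\le X'_t\le\min\{X_t+\eta,\Lambda\}$. Since $\E X_t=1$, the final count $N$ satisfies
\begin{equation}\label{eq:total}
N/G\le2RT\Lambda,\qquad \E[N/G]\le4RT .
\end{equation}
By~\eqref{C4}, the stream always has at most $n$ increments.

The normalized sum $\bar X_v=X_v/(\rho_v|v|)$ depends only on the variables $Z_w$ in the subtree of $v$. Both $\rho_v$ and $\bar X_v$ have mean $1$, and
\begin{equation}\label{eq:var}
\Var(\rho_v)\le e^\nu-1,\qquad\Var(\bar X_v)\le\sigma^2/B^2 .
\end{equation}
The first bound holds because $\E\rho_v^2\le(1+\sigma^2/3)^L$. The second follows by induction from the leaves: if the variance is $y$ at the children, it is $B^{-2}(\sigma^2/3+(B+\sigma^2/3)y)$ at the parent.

\paragraph{Past, open and future variables.}
Apart from $\bG$, the experiment is driven by independent \emph{seeds}, each with a \emph{span}. The variable $Z_v$ of any counter is a seed whose span is the set of rounds below $v1$. The algorithm's coins in round $t$ form a seed with span $\{t\}$. Initialization belongs to round $0$, and the coins of a final query have span $\{RT+1\}$.

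At time $t$, let $\cP_t$ consist of the seeds whose span ends by round $t$. Let $\cO_t$ consist of those whose span contains both $t$ and $t+1$, and let $\cF_t$ consist of those whose span starts after $t$. We use three immediate facts.
\begin{itemize}
\item $M_t$ is a function of $(\bG,\cP_t,\cO_t)$.
\item All inputs and states after time $t$, and all $\cO_{t'},\cF_{t'}$ with $t'\ge t$, are functions of $(\bG,M_t,\cO_t,\cF_t)$.
\item $\cO_t$ is empty when $T$ divides $t$.
\end{itemize}

For $0\le t<RT$, let $v_0,\dots,v_L$ be the path from a root to the leaf $t+1$. Let $s_\ell$ be the last round before those below $v_\ell$, so $s_0\le\dots\le s_L=t$. A span containing $s_\ell$ and $s_\ell+1$ is the set of rounds below a proper ancestor of $v_\ell$. Therefore
\begin{equation}\label{eq:open}
\cO_{s_\ell}\subseteq\cO_t .
\end{equation}
Define
\[
\cC_{t,\ell}=(\bG,\cP_{s_\ell},\cO_t,\cF_t)\quad(0\le\ell\le L),\qquad
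V_{t,\ell}=X_{(s_\ell,s_{\ell+1}]}\quad(0\le\ell<L).
\]
Thus $V_{t,\ell}$ is the mass of the children of $v_\ell$ that are complete at time $t$. For the rest of this subsection we fix one counter, and $G,X,\rho,V$ refer to it. Our main technical result is the following.

\begin{lemma}\label{lem:single}
Under \eqref{C1}--\eqref{C4},
\[
\frac1{RTL}\sum_{t=0}^{RT-1}\sum_{\ell=0}^{L-1}I(M_t;V_{t,\ell}\mid\cC_{t,\ell})\ \ge\ \frac{(1-\delta)\log B-2\log\log B}{K}.
\]
\end{lemma}

The proof needs two lemmas. The first turns concentration on one interval into a bound on exponential moments. Part (b) uses the classical iteration of Hoffmann-J{\o}rgensen~\cite{HJ74}.

\begin{lemma}\label{lem:sums}
Let $Q$ be a sum of independent random variables $Q_1,\dots,Q_R\in[0,\Delta]$, where $\Delta>0$. Let $\cI$ be an interval and $h=|\cI|+\Delta$. For $\theta>0$ put $\xi(\theta)=\theta^{-1}\ln\E e^{\theta(Q-\E Q)}$. Let $\beta>0$.
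\begin{enumerate}
\item[(a)] If $\bP(Q\in\cI)\ge\beta$ and $\theta h\le1$, then $\xi(\theta)\le4h/\beta^2$.
\item[(b)] If $\bP(Q\notin\cI)\le\beta\le1/64$ and $\theta h\le\frac12\ln(1/\beta)$, then $\xi(\theta)\le2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y^2=\Var(Q)$, and assume $y>0$. By the Berry--Esseen theorem, which holds with constant $1$~\cite{vB72}, the distribution function of $Q$ is within $y^{-3}\sum_r\E|Q_r-\E Q_r|^3\le\Delta/y$ of a Gaussian one with variance $y^2$. Hence $\beta\le|\cI|/y+2\Delta/y\le2h/y$. Since $e^x\le1+x+x^2$ for $x\le1$, we get $\xi(\theta)\le\theta y^2\le4h/\beta^2$.

(b) Subtract an independent copy from each $Q_r$. This gives symmetric variables $\tilde Q_r\in[-\Delta,\Delta]$ whose sum $\tilde Q$ satisfies $\bP(\tilde Q>|\cI|)\le\beta$. Any prefix has nonnegative sum with probability at least $1/2$, so any suffix has sum above $|\cI|$ with probability at most $2\beta$. By L\'evy's maximal inequality, the partial sums started at any given index exceed $|\cI|$ at some point with probability at most $4\beta$.

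Scan the sequence, and cut it whenever the sum since the last cut exceeds $|\cI|$. Every piece has sum at most $h$. So $\tilde Q>jh$ requires at least $j$ cuts, which has probability at most $(4\beta)^j$. For $\theta_*=\ln(1/\beta)/(2h)$, Jensen's inequality gives
\[
\E e^{\theta_*(Q-\E Q)}\le\E e^{\theta_*\tilde Q}\le e^{\theta_*h}\sum_{j\ge0}(4\sqrt\beta)^j\le2e^{\theta_*h}\le e^{2\theta_*h}.
\]
The claim follows because $\xi$ is nondecreasing.
\end{proof}

We now define the substitute for the largest consistent count. Set $\theta=2B^4\kappa/\eta^2$. Separately for each epoch $(s,s+T]$, define
\begin{equation}\label{eq:U}
U_t=\frac1\theta\ln\E\big[\exp(\theta X'_{(s,t]})\ \big|\ \bG,M_s,M_t,\cO_t\big]\qquad(s\le t\le s+T),
\end{equation}
and put $Y_t=U_t-U_{t-1}$ for $s<t\le s+T$. These variables are bounded. The next lemma says that $Y$ nearly dominates $X$ and has a controlled total.

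\begin{lemma}\label{lem:envelope}
There is an event $\cE$ with $\bP(\cE^c)\le\min\{\delta+1/B,\,2\sqrt\delta\}$ such that
\[
\E\Big[\one_\cE\sum_{t=1}^{RT}(Y_t-X_t)\Big]\le(B^4\kappa+\eta)RT,\qquad
\E\Big[\one_\cE\sum_{t=1}^{RT}(X_t-Y_t)_+\Big]\le\eta RT .
\]
\end{lemma}

\begin{proof}
Let $\hat N$ be the answer to a final query, and let $\cM=(\bG,M_0,M_T,\dots,M_{RT},\hat N)$. Fixing $\bG$ and the states at the epoch boundaries imposes a separate constraint on the seeds of each epoch. Given these, $\hat N$ depends only on the query coins. So the seeds of different epochs are independent given $\cM$.

\emph{Two identities.} Fix an epoch $(s,s+T]$. For $s\le t\le s+T$, let $\cH_t$ be the $\sigma$-algebra generated by $(\cM,M_t,\cO_t,\cF_t)$. It is also generated by the conditioning variables in~\eqref{eq:U} together with $\cF_t$ and the boundary states before $M_s$. Now $X'_{(s,t]}$, $M_t$ and $\cO_t$ are functions of $(\bG,M_s)$ and the seeds whose spans start in $(s,t]$. Those seeds are independent of $(\bG,\cP_s,\cF_t)$. The extra conditioning therefore has no effect:
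\[
e^{\theta U_t}=\E\big[\exp(\theta X'_{(s,t]})\mid\cH_t\big].
\]
For $t>s$ we have $\cH_t\subseteq\cH_{t-1}$, and $X'_t$ is $\cH_{t-1}$-measurable. The tower property gives $\E[e^{\theta(U_{t-1}+X'_t)}\mid\cH_t]=e^{\theta U_t}$, and hence
\begin{equation}\label{eq:one}
\E\big[e^{\theta(X'_t-Y_t)}\mid\cM\big]=1 .
\end{equation}
Also, $U_s=0$ and $U_{s+T}$ is a function of $\cM$, so $e^{\theta U_{s+T}}=\E[\exp(\theta X'_{(s,s+T]})\mid\cM]$. Let $Q=X'_{(0,RT]}$. Multiplying over the conditionally independent epochs gives
\begin{equation}\label{eq:xi}
\E\Big[\sum_t(Y_t-X'_t)\ \Big|\ \cM\Big]=\frac1\theta\ln\E[e^{\theta Q}\mid\cM]-\E[Q\mid\cM].
\end{equation}

\emph{Using correctness.} Let $\cE$ be the event that, given $\cM$, the answer is incorrect with probability at most $\delta_*$. Here $\delta_*=\sqrt\delta$ if $\delta\le B^{-2}$, and $\delta_*=1-1/B$ otherwise. Markov's inequality gives $\bP(\cE^c)\le\delta/\delta_*$, which implies the stated bound.

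The answer is correct exactly when $N/G\in[a,(1+\kappa)a]$, where $a=\hat N/((1+\eps)G)$. On $\cE$ this has conditional probability at least $1/B$. So on $\cE$, by~\eqref{eq:total} and Markov's inequality,
\[
0<a\le\min\{2RT\Lambda,\ B\,\E[N/G\mid\cM]\}.
\]
Given $\cM$, the variables $Q$ and $N/G$ differ by a constant. We apply Lemma~\ref{lem:sums} to the $R$ epoch sums, with $\Delta=T\Lambda\le\kappa RT$ and $h=\kappa a+\Delta$. On $\cE$ we have $h\le3\kappa RT\Lambda$, so $\theta h\le(6/B)\ln(1/\delta)$ by~\eqref{C3}.

If $\delta\le B^{-2}$, part (b) applies with $\beta=\sqrt\delta$. Otherwise $\theta h\le1$, and part (a) applies with $\beta=1/B$. In both cases~\eqref{eq:xi} is at most $4B^2h$ on $\cE$. By~\eqref{eq:total}, $\E[\one_\cE h]\le(4B+1)\kappa RT$. Therefore
\begin{equation}\label{eq:excess}
\E\Big[\one_\cE\sum_t(Y_t-X'_t)\Big]\le B^4\kappa RT .
\end{equation}
The first claim follows since $X'_t\le X_t+\eta$.

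For the second, apply $x_+^2/2\le e^x-1-x$ with $x=\theta(X'_t-Y_t)$. Since $\cE$ is determined by $\cM$, equations~\eqref{eq:one} and~\eqref{eq:excess} yield
\[
\E\Big[\one_\cE\sum_t(X'_t-Y_t)_+^2\Big]\le\frac{2B^4\kappa RT}{\theta}=\eta^2RT .
\]
Now use the Cauchy--Schwarz inequality and $X_t\le X'_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Choose $t$ and $\ell$ uniformly and independently of everything else. Write $v=v_\ell$ and $v_{\ell+1}=vj$. Then $v$ equals a given internal node $w$ with probability $|w|/(RTL)$, and $j$ is uniform in $[B]$ and independent of $v$. Put
\[
b=|v|/B,\qquad\lambda=\log B,\qquad\tau=\sigma/B^4 .
\]

\emph{Step 1: all levels share one divergence budget.} For each round $i$, let $W_i=\max\{X_i,Y_i\}>0$ and $D_i=W_i-Y_i\ge0$. With $c=1+B^4\kappa+2\eta$, Lemma~\ref{lem:envelope} gives $\E[\one_\cE\sum_i(W_i-X_i)]\le(c-1)RT$.

Let $\psi(x,y)=x\ln(y/x)$. For an internal node $w$, define
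\[
d_w=\psi(X_w,W_w)-\sum_{i=1}^B\psi(X_{wi},W_{wi})
=\sum_{i=1}^BX_{wi}\ln\frac{X_{wi}/X_w}{W_{wi}/W_w}.
\]
This is $X_w$ times a Kullback--Leibler divergence. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
d_w\ge2X_w\Big(\frac{X_{wB}}{X_w}-\frac{W_{wB}}{W_w}\Big)^2 .
\end{equation}
The sum of all $d_w$ telescopes, and $\psi(X_i,W_i)\ge0$ at the leaves. So $\sum_wd_w$ is at most the sum of $\psi(X_w,W_w)$ over the roots. The inequality $\ln z\le z-1$ gives
\[
\psi(x,y)\le x(\ln c-1+1/c)+(y-x)/c,
\]
where $\ln c-1+1/c\ge0$. As $\E\sum_iX_i=RT$, we obtain $\E[\one_\cE\sum_wd_w]\le RT\ln c$. By~\eqref{C1}, $\ln c\le\nu/B^{10}+2\eta\le3L\eta$. Together with the second claim of Lemma~\ref{lem:envelope}, this shows
\begin{equation}\label{eq:node}
\E\big[\one_\cE\,d_v/|v|\big]\le3\eta,\qquad\E\big[\one_\cE\,D_v/|v|\big]\le\eta .
\end{equation}

\emph{Step 2: estimating $V=V_{t,\ell}$.} For $2\le j\le B-1$, we have $V=X_v-X_{vj}-\sum_{i>j}X_{vi}$. We use the last child to estimate the ratio of $X$ to $Y$, and define
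\[
\hat V=\frac{X_{vB}}{Y_{vB}}\,Y_v-\rho_vb-\sum_{i>j}X_{vi},
\]
with $\hat V=0$ if $Y_{vB}=0$.

For fixed $t,\ell$, this is a function of $(\cC_{t,\ell},M_t)$. Indeed, $\rho_v$ and the $X_{vi}$ with $i>j$ are determined by $(\cO_t,\cF_t)$. The sums $Y_v$ and $Y_{vB}$ are determined by $U_{s_\ell}$ and two values of $U$ at times after $t$. By~\eqref{eq:open}, $\cC_{t,\ell}$ determines $M_{s_0}$, $M_{s_\ell}$ and $\cO_{s_\ell}$, and hence $U_{s_\ell}$. The two later values are found by running the algorithm forward from $M_t$.

Say that a \emph{hit} occurs if $2\le j\le B-1$ and $|\hat V-V|\le\lambda\sigma\rho_vb/B$. We bound its probability under the measure $\tilde\bP(A)=\E[\rho_v\one_A]$, which has total mass $1$. Consider the following bad events.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
&event&bound under $\tilde\bP$\\ \hline
(i)&$j\in\{1,B\}$&$2/B$\\
(ii)&$\cE^c$&$\delta+3/B$\\
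(iii)&$|\bar X_v-1|>1/2$ or $|\bar X_{vB}-1|>1/2$&$2/B^2$\\
(iv)&$|\bar X_{vj}-1|>\lambda\sigma/(2B)$&$4/\lambda^2$\\
(v)&$\cE$ and $D_v>\tau\rho_v|v|$&$\eta/\tau\le B^{-6}$\\
(vi)&$\cE$ and $d_v>\tau^2\rho_v|v|$&$3\eta/\tau^2=3/B^2$
\end{tabular}
\end{center}
For (ii), Cauchy--Schwarz and~\eqref{eq:var} give $\tilde\bP(\cE^c)\le\bP(\cE^c)+\sqrt{(e^\nu-1)\bP(\cE^c)}$; now use Lemma~\ref{lem:envelope} and~\eqref{C2}. Bounds (iii) and (iv) follow from Chebyshev's inequality and~\eqref{eq:var}, since for each fixed node these events are independent of $\rho_v$. Bounds (v) and (vi) follow from~\eqref{eq:node}.

Suppose no bad event occurs, and set
\[
p=X_{vB}/X_v,\qquad p'=W_{vB}/W_v,\qquad p''=Y_{vB}/Y_v .
\]
Since $W_v\ge X_v\ge\rho_v|v|/2$, inequality~\eqref{eq:pinsker} gives $|p-p'|\le\tau$. Also $D_v\le2\tau W_v$, so $Y_v\ge W_v/2>0$ and
\[
|p''-p'|=\frac{|p'D_v-D_{vB}|}{Y_v}\le\frac{D_v}{Y_v}\le4\tau .
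\]
As $p=\bar X_{vB}/(B\bar X_v)\ge1/(3B)$, we have $p''\ge1/(4B)$. Hence
\[
\Big|\frac{X_{vB}}{p''}-X_v\Big|=X_v\frac{|p-p''|}{p''}
\le\tfrac32\rho_vbB\cdot5\tau\cdot4B=\frac{30\sigma\rho_vb}{B^2}\le\frac{\lambda\sigma\rho_vb}{2B}.
\]
Since (i) and (iv) do not occur, also $|X_{vj}-\rho_vb|\le\lambda\sigma\rho_vb/(2B)$. So a hit occurs. Adding the bounds in the table,
\begin{equation}\label{eq:hit}
\E[\rho_v\one_{\rm hit}]\ge1-\delta-4/\lambda^2-6/B .
\end{equation}

\emph{Step 3: from hits to information.} Fix $t,\ell$ with $2\le j\le B-1$, and fix the value of $\cC_{t,\ell}$, which determines $\rho_v$. Then
\[
V=\rho_vb\big((1+\sigma Z_v)\bar X_{v1}+\bar X_{v2}+\dots+\bar X_{v(j-1)}\big).
\]
The seeds inside the parentheses have spans in $(s_\ell,t]$, so they keep their original law. If $\bar X_{v1}\ge1/2$, then confining $V$ to an interval of length $2\lambda\sigma\rho_vb/B$ confines $Z_v$ to one of length at most $4\lambda/B$. Any fixed interval of the former length thus contains $V$ with probability at most $2\lambda/B+B^{-2}\le3\lambda/B$.

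By Proposition~\ref{prop:fano}, the mutual information of $M_t$ and $V$ under this conditioning is at least
\[
\bP({\rm hit}\mid\cC_{t,\ell})\log\frac B{3\lambda}-1 .
\]
Mutual information is nonnegative, so the bound stays valid when multiplied by $\gamma=\min\{1,\rho_v/K\}$. For $j\in\{1,B\}$ there is no hit, and the corresponding bound is trivial. The average in the lemma is therefore at least
\[
\E[\gamma\one_{\rm hit}]\log\frac B{3\lambda}-\E\gamma .
\]
We have $\E\gamma\le1/K$ and $K\gamma=\rho_v-(\rho_v-K)_+$. Moreover $(\rho_v-K)_+\le(\rho_v-1)^2/(4(K-1))$, whose mean is at most $1/(4B)$ by~\eqref{eq:var}. So~\eqref{eq:hit} gives $K\,\E[\gamma\one_{\rm hit}]\ge1-\delta-5/\lambda^2$. Finally, since $\lambda\ge32$,
\[
(1-\delta-5/\lambda^2)(\lambda-\log(3\lambda))-1\ \ge\ (1-\delta)\lambda-2\log\lambda .\qedhere
\]
\end{proof}

\subsection{Summing over counters and levels}\label{sec:sum}

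The memory must also retain each counter's scale. This information adds to that of Lemma~\ref{lem:single}.

\begin{lemma}\label{lem:sum}
Under \eqref{C1}--\eqref{C4},
\[
\frac1{RT}\sum_{t=0}^{RT-1}H(M_t)\ \ge\ k\big((1-\delta)\log q-1\big)_++\frac{kL}K\big((1-\delta)\log B-2\log\log B\big).
\]
\end{lemma}

\begin{proof}
Fix $t$, let $\cC=(\cP_{s_0},\cO_t,\cF_t)$, and mark counters by superscripts. The tuples $\cC,\cC_{t,0},\dots,\cC_{t,L}$ contain increasing information. By~\eqref{eq:open}, $\cC_{t,\ell+1}$ determines every $V^u_{t,\ell}$. The variables $V^1_{t,\ell},\dots,V^k_{t,\ell}$ depend on disjoint sets of seeds, so they are independent given $\cC_{t,\ell}$. Likewise the $G^u$ are independent and uniform given $\cC$. The chain rule and Proposition~\ref{prop:super} give
\[
H(M_t)\ge\sum_{u=1}^kI(M_t;G^u\mid\cC)+\sum_{u=1}^k\sum_{\ell=0}^{L-1}I(M_t;V^u_{t,\ell}\mid\cC_{t,\ell}).
\]
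After averaging over $t$, Lemma~\ref{lem:single} bounds the second sum.

For the first sum, fix a counter. The function
\[
f(g)=\lceil gRT\rceil+\sum_{i=1}^{s_0}\lceil gX_i\rceil\qquad(g\ge1)
\]
is determined by $\cC$, and $gRT\le f(g)\le2gRT\Lambda$. The current epoch adds at most $GT\Lambda\le\kappa f(G)$ increments. So the count at time $t$ lies in $[f(G),(1+\kappa)f(G)]$, and a correct answer $\hat N$ at that time satisfies
\[
f(G)\le\hat N/(1-\eps)\le(1+\kappa)^2f(G).
\]
These ranges are disjoint for different values of $G$. Indeed, $\kappa\Lambda gRT>1$, and so
\[
f(\alpha g)-f(g)\ge(\alpha-1)gRT-1>(4\kappa+2\kappa^2)\Lambda gRT\ge(2\kappa+\kappa^2)f(g).
\]
Thus $\cC$ and a query to $M_t$ with independent coins identify $G$ with probability at least $1-\delta$. Proposition~\ref{prop:fano} gives $I(M_t;G\mid\cC)\ge((1-\delta)\log q-1)_+$.
\end{proof}

\subsection{An offline lower bound}

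For small $\eps$ and $\delta$, the next bound is essentially the offline bound of~\cite{AHNY}. We give a short proof that covers our whole range.

\begin{lemma}\label{lem:offline}
Let $\Phi_0=\min\{\log(4m),\ \log\log(4m)+\log(1/\eps)\}$. Then $\Sp=\Omega((1-\eps)^2k\Phi_0)$.
\end{lemma}

\begin{proof}
Let $n_0=0$ and $n_{i+1}=\lfloor(1+\kappa)n_i\rfloor+1$. No answer is correct for two of these values. By induction $n_i\le((1+\kappa)^i-1)/\kappa$, so the first
\[
r=1+\Big\lfloor\frac{\ln(1+\kappa m)}{\ln(1+\kappa)}\Big\rfloor\ge2
\]
values are at most $m$.

If $r\ge3$, give each counter an independent uniform value among these $r$. Propositions~\ref{prop:super} and~\ref{prop:fano} show that the state has entropy at least $\frac k2\log\frac{r^2}{4(r-1)}=\Omega(k\log r)$. If $r=2$, use instead the three values $n_0,n_1,n_2\le2/(1-\eps)$ on $\lfloor(1-\eps)k/2\rfloor$ counters, and recall that $\Sp\ge1$. In both cases~\eqref{eq:coding} gives $\Sp=\Omega((1-\eps)k\log r)$.

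It remains to compare $\log r$ with $\Phi_0$, using $\kappa r\ge\ln(1+\kappa m)$. If $\kappa m\le1$, then $r\ge m/2$ and $\Phi_0=O(\log r)$. Otherwise $\kappa r\ge\ln2$, so $1/\eps\le3r/(1-\eps)$. Also
\[
\ln(1+m)\le\max\{1,1/\kappa\}\ln(1+\kappa m)\le2r/(1-\eps).
\]
Hence $\Phi_0=O(\log(r/(1-\eps)))=O((\log r)/(1-\eps))$.
\end{proof}

\subsection{Choosing the parameters}

Increasing $\eps$ or $\delta$ cannot increase $\Sp$. We use this in both proofs.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Let $A=\min\{m,\ln(1/\delta)\}$. Then $\Phi\le2\Phi_0+\log A+2$ and $\Phi_0\ge1$. By Lemma~\ref{lem:offline}, it suffices to show $\Sp=\Omega((1-\eps)^{O(1)}k\log A)$ for $A\ge2$. We may assume $\eps\ge1/2$, so that $\kappa\ge2$, and $\delta=e^{-A}$. Take
\[
B=2^{32},\qquad q=1,\qquad\nu=B^{10}\ln(1+B^4\kappa),\qquad L=\lfloor\tfrac1{10}\log_BA\rfloor .
\]
If $L<4\nu$, then $\log A=O(1/(1-\eps))$, and Lemma~\ref{lem:offline} already gives the claim.

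Otherwise~\eqref{C1} holds. Each of $B^5$, $\kappa$, $e^\nu$, $\Lambda$, $R$ and $1/\eta$ is then at most $T$, while $T^{10}\le A$. This verifies \eqref{C2}--\eqref{C4}. Lemma~\ref{lem:sum} and~\eqref{eq:coding} give $\Sp\ge2kL/K$. Here $L=\Omega(\log A)$ and $K\le B(1+B^4\kappa)^{B^{10}}=O((1-\eps)^{-B^{10}})$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Fix $\zeta\in(0,1/2)$. Choose a constant $B\ge2^{32}$ with
\[
\frac{1-4(\log\log B)/\log B}{1+2/B}\ge1-\zeta,
\]
and let $\nu=B^{-2}$, so that $K\le1+2/B$.

We may assume $\eps\ge m^{-1/2}$ and $\delta\ge2^{-m}$. For $m\ge4$, raising a parameter to its threshold leaves $\Phi=\log(4m)$ unchanged, and it changes $1-\delta$ by $o(1)$. Set
\[
A=\min\{m,\ \eps^{-2}\ln(1/\delta)\},\qquad
L=\lfloor(1-\zeta)\log_B(\eps A)\rfloor,\qquad
q=1+\lfloor\log_\alpha(2m/A)\rfloor .
\]
Then $\eps A\ge\eps^{-1}\ln2\to\infty$. Both $\Lambda\le1+e^{\sqrt L}$ and $1/\eta=B^{12}L$ are $(\eps A)^{o(1)}$. Since $\kappa=(2+o(1))\eps$,
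\[
RT\Lambda/\eta^2\le\eps^{-1}(\eps A)^{1-\zeta+o(1)}=o(A).
\]
Thus~\eqref{C3} and~\eqref{C4} eventually hold, because $\eps^2A\le\ln(1/\delta)$ and $\alpha^{q-1}\le2m/A$. Condition~\eqref{C1} eventually holds as $\kappa\to0$, and~\eqref{C2} holds as $\delta\le1/2$.

We have $\log T\ge(1-\zeta)\log(\eps A)-\log B$. Also $q\ge\ln(2m/A)/(\alpha-1)$, so
\[
\log q\ge\log\log(2m/A)+\log(1/\eps)-o(\log A).
\]
By Lemma~\ref{lem:sum}, some $t$ satisfies
\begin{align*}
H(M_t)/k&\ge(1-\delta)\big(\log q+(1-\zeta)\log T\big)-1\\
&\ge(1-\delta)\big(\log\log(2m/A)+(1-2\zeta-o(1))\log A\big).
\end{align*}
On the other hand, $\Phi\le\log\log(4m)+\log A+O(1)$ and $\log(4m)\le2\log(2m/A)\log(2A)$. Hence $\Phi\le\log\log(2m/A)+(1+o(1))\log A$, and
\[
H(M_t)\ge(1-\delta)(1-2\zeta-o(1))\,k\Phi .
\]
Since $k\Phi\to\infty$, inequality~\eqref{eq:coding} gives the same bound for $\Sp$. All error terms are uniform in $k$ and $\delta$, and $\zeta$ was arbitrary.
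\end{proof}

\section{Upper bounds}

The upper bounds in Theorems~\ref{thm:all} and~\ref{thm:sharp} use independent counters and are essentially due to Nelson and Yu~\cite{NelsonY22}. We need the leading constant in expectation, so we include a proof. It applies their waiting-time analysis to the floating-point counter of Cs\H{u}r\"os~\cite{Csuros10}, using the following tail bound.

\begin{theorem}[{\cite[Theorems 2.1 and 3.1]{Janson18}}]\label{thm:janson}
Let $Q$ be a sum of independent geometric variables on $\{1,2,\dots\}$, with smallest success probability $p_*$, and let $\mu=\E Q$. Then $\exp(-p_*\mu(y-1-\ln y))$ bounds $\bP(Q\ge y\mu)$ for $y\ge1$, and bounds $\bP(Q\le y\mu)$ for $0<y\le1$.
\end{theorem}

\begin{lemma}
For all parameters, $\Sp\le k\big((1-\delta)\Phi+O(\log(2\Phi))\big)$.
\end{lemma}

\begin{proof}
Encode integers $x\ge0$ by a prefix-free code of length at most $f(x)=\log(1+x)+2\log\log(4+x)+O(1)$. The function $f$ is increasing and concave, so exact counting uses at most $kf(m)$ bits. This settles $\delta=0$. Assume now that $\delta>0$, and that $\eps\le1/2$, which changes $\Phi$ by $O(1)$.

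Let $\delta'=\delta/\Phi$ and $w=\lceil C\eps^{-2}\ln(4/\delta')\rceil$ for a large constant $C$. A counter stores a register $x$, initially $0$. An increment raises $x$ by one with probability $p_x=2^{-\lfloor x/w\rfloor}$. A query returns $\mu_x=\sum_{i<x}1/p_i$, whose mean is the true count $N$.

The number $\tau_x$ of increments needed to reach $x$ is a sum of independent geometric variables with total mean $\mu_x$. It is deterministic for $x\le w$, and $p_{x-1}\mu_x\ge w/2$ for $x>w$. By Theorem~\ref{thm:janson}, $|\tau_x-\mu_x|\le\eps\mu_x/4$ except with probability $\delta'/2$.

Counts $N\le w$ are exact. For $N>w$, let $x_-$ be least with $\mu_{x_-}\ge(1-\eps)N$, and let $x_+$ be least with $\mu_{x_+}>(1+\eps)N$. Since $\mu_x-\mu_{x-1}\le\max\{1,2\mu_x/w\}$, we have $\mu_{x_-}\le(1-\eps/2)N$. So with probability at least $1-\delta'$ we have $\tau_{x_-}\le N<\tau_{x_+}$, and the answer is correct.

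As $\mu_x\ge2^{\lfloor x/w\rfloor}-1$, we have $x\le w\log(2+2\mu_x)$. By Jensen's inequality, the $k$ registers use at most $kf(w\log(2+2m))$ bits in expectation. The cheaper of the two methods thus uses $k(\Phi+O(\log(2\Phi)))$ bits. Finally, abandon each counter at the start with probability $\delta-\delta'$, recording this in one bit. The failure probability is at most $\delta$, and the remaining cost is multiplied by $1-\delta+\delta/\Phi$.
\end{proof}

We turn to the regime in which sharing helps. The algorithm combines the Misra--Gries summary~\cite{MG82} with the sample-and-hold idea of Estan and Varghese~\cite{EV03}. Random coins affect its memory use, but its answers are correct for every outcome.

\begin{proof}[Proof of Theorem~\ref{thm:helps}]
\emph{The algorithm.} An untouched counter answers $0$. Every other counter has a level $j\in\{0,\dots,J\}$, a residue $r\ge0$, and a mode, either \emph{free} or \emph{held}. It answers $2^j+r$. Its first increment makes it free, with $j=r=0$. For each $j<J$, the algorithm also stores one shared integer $e_j$, initially $0$. Let $z=\lceil k/J^2\rceil$.

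A later increment adds $1$ to the counter's residue. If its level is $j<J$, the following steps are then performed.
\begin{enumerate}
\item If $r=2^j$, move the counter to level $j+1$, make it free, set $r=0$, and stop.
\item If the counter is free, make it held with probability $2^{-j}J^{-2}$.
\item If more than $z$ free counters of level $j$ have positive residue, and $e_j<J^62^j$, subtract $1$ from each of these residues and add $1$ to $e_j$.
\end{enumerate}

\emph{Correctness.} A counter loses at most $J^62^i$ units at level $i$. Its answer $\hat N=1+\sum_{i<j}2^i+r$ counts all the units it has not lost. Thus
\[
\hat N\le N\le\hat N+J^62^{j+1}\le3J^6\hat N,
\]
and the answer is always correct.

\emph{Space.} Levels and modes take $O(k\log J)$ bits, and the $e_j$ take $O(J^2)=O(k)$ bits. Store each residue in $O(1+\log(1+r))$ bits. At most $n/2^J\le k/J$ counters have level $J$. By concavity, their residues take $O((k/J)\log(2+mJ))=O(k)$ bits. Every other residue takes $O(J)$ bits if positive, and $O(1)$ bits otherwise. It suffices to show that, after any fixed input, the expected number of positive residues below level $J$ is $O(k/J)$.

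A counter that is held at level $j$ became held at that level during one of its last $2^j$ increments. This has probability at most $J^{-2}$. So at most $k/J$ counters are held in expectation.

As long as every $e_j$ is below its cap, at most $Jz\le2k/J$ free counters below level $J$ have positive residue. In expectation, each counter tosses the coin in step 2 at most $J^22^j$ times at level $j$. Each increase of $e_j$ removes more than $z$ units, and each of these units came with such a toss. Hence $\E e_j\le kJ^22^j/z\le J^42^j$. By Markov's inequality and a union bound, some $e_j$ reaches its cap with probability at most $1/J$. This event adds at most $k/J$ to the expectation, which proves the upper bound.

\emph{A single counter.} We use a pumping argument, as in~\cite{NelsonY22}. Let $m'=\lfloor m/(2+2\kappa)\rfloor$, and assume $m'\ge1$, since otherwise the claim is trivial. Suppose that an execution of positive probability is in the same state after $N_1$ and $N_2$ increments, with $1\le N_1<N_2\le m'$. Repeating the loop reaches this state with positive probability after some $N\in(m-m',m]$ increments. Since $N>(1+\kappa)N_1$, no answer is correct for both counts, contradicting $\delta=0$.

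So the states after $1,\dots,m'$ increments are almost surely distinct strings, and their average length is at least $\log m'-3$. For some number of increments, the expected length is therefore at least $\log((1-\eps)m)-O(1)$.
\end{proof}

\end{document}
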